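\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ques}{Question}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gexp}{\operatorname{ge}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Classical groups in characteristic two]{Classical groups in characteristic two as unramified Galois groups over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
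\keywords{Inverse Galois theory; unramified extensions; classical groups; monodromy}

\begin{abstract}
Let $q$ be a power of $2$. We prove that all but finitely many simple groups of Lie type over $\ff_q$ are Galois groups of tame extensions of $\qq$ whose inertia groups have order at most $2$. Each of them is therefore the group of an everywhere unramified extension of infinitely many quadratic fields. For these groups, this answers a question of K\"onig, Neftin and Sonn. The result covers the linear, unitary, symplectic and both orthogonal families in every sufficiently large dimension, and the groups $Sp_n(2)$ in every even dimension $n\ge 6$.
\end{abstract}
\maketitle

\section{Introduction}
Nonabelian versions of the Cohen--Lenstra heuristics \cite{Wood} suggest that quadratic number fields have unramified extensions with any prescribed finite Galois group $G$. One way to produce such extensions is to realize $G$ over $\qq$ with small ramification indices, and then to remove the ramification by Abhyankar's lemma.

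Let $e(\qq,G)$ be the least $e$ for which some tame $G$-extension of $\qq$ has all its ramification indices dividing $e$. Since the inertia groups generate $G$, this number is at least the \emph{generator exponent} $\gexp(G)$, the least $e$ such that $G$ is generated by elements of order dividing $e$. K\"onig, Neftin and Sonn \cite{KNS} ask:

\begin{ques}\label{ques}
Is $e(\qq,G)=\gexp(G)$ for every finite group $G$?
\end{ques}

For nonabelian simple groups the predicted value is $2$. Extending work of K\"onig, Rabayev and Sonn \cite{KRS}, they confirm this value for the eight almost simple groups
$$A_5,\ PSL_2(7),\ PSL_2(11),\ M_{11},\ PSL_3(3),\ PGL_2(7),\ PSp_4(3).2,\ PSp_6(2),$$
and for direct and wreath products built from them. Later work of K\"onig treats classes of solvable groups \cite{K1}, and gives unramified extensions of quadratic fields with group $SL_2(5)$ \cite{K2} and with group $2.A_n$ for infinitely many $n$ \cite{K3}. Many classical groups of large rank are known to be Galois groups over $\qq$, by work of V\"olklein \cite{Vo}, Dettweiler and Reiter \cite{DR}, and Nesterov \cite{Ne}. Those constructions do not bound the ramification indices by $2$.

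We settle Question \ref{ques} for all classical groups of large rank in characteristic $2$. As in \cite{KNS}, a prime is \emph{universally ramified} for a Galois extension of $\qq(t)$ if it ramifies in the specializations at all rational non-branch points.

\begin{thm}\label{thm:main}
Let $q$ be a power of $2$. There is an integer $n_0(q)$ with the following property. Let $G$ be one of the groups
$$SL_n(q),\quad SU_n(q),\quad Sp_n(q),\quad \Omega_n^+(q),\quad \Omega_n^-(q),$$
where $n\ge n_0(q)$, and $n$ is even in the last three cases. Then there is a $\qq$-regular $G$-extension of $\qq(t)$ with all inertia groups of order at most $2$ and with no universally ramified prime. The same holds for $G=Sp_n(2)$ for every even $n\ge6$.
\end{thm}

\begin{cor}\label{cor:main}
Let $G$ be one of these groups or its simple quotient. For every finite set $S$ of primes, there are infinitely many tame $G$-extensions of $\qq$ that are unramified at $S$ and have all inertia groups of order at most $2$. In particular $e(\qq,G)=\gexp(G)=2$, and infinitely many quadratic fields have a $G$-extension unramified at all finite and infinite places.
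\end{cor}

Removing the bound $n_0(q)$ would require solving the inverse Galois problem for all classical groups in characteristic $2$. We do not treat odd characteristic $p$, where the Dehn twists that occur below act with order $p$.

The representation that realizes $G$ is $W=H^1(C,\cL\otimes\psi^*\cT)$. Here $\cL$ is a local system on a curve $C$, whose monodromy group is a small member of the family of $G$. The map $\psi:C\to\pp^1$ has large degree, and $\cT$ is the mod $2$ cohomology of a pencil of plane quartics. Such a pencil has $27$ singular fibres. Because this number is odd, we can reach every dimension and both orthogonal types. The main difficulty is to make $W$ unramified at the prime $2$. We do this by moving the pencil close to a rational cuspidal quartic, where $W$ breaks into small explicit pieces. Two choices of quartic give specializations that split over $\qq(\zeta_3)$ and over $\qq(\zeta_7)$.

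The use of two cyclotomic specializations of coprime conductor follows \cite[Theorem 4.4]{KNS}. The curve $C$ comes from a variant of the Godeaux--Serre construction, and we control it by Harbater's patching \cite{Ha}. We compute the monodromy group with Katz's middle convolution \cite{Ka} and a theorem of Guralnick and Saxl \cite{GS}, which depends on the classification of finite simple groups.

\section{A reduction and a first family}
All sheaves have coefficients in a field of characteristic $2$, so Tate twists are trivial. The \emph{middle extension} of a local system on an open subset of a smooth curve is its direct image on the whole curve. Throughout, $K=\qq((t))$. We write $x\approx y$ if $|x/y-1|<1$. For $x,y\in K$ this implies that $x/y$ is a $k$-th power for every $k$.

\subsection*{Reduction}
\begin{prop}\label{prop:crit}
Let $X$ be a dense open subset of an affine space over $\qq$, and let $W$ be a local system on $X$ with finite arithmetic monodromy group $\Gamma$. Assume that:
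\begin{enumerate}
\item[a)] the geometric local monodromy around each irreducible divisor of the affine space has order at most $2$;
\item[b)] for every prime $\ell$, the fibre of $W$ at some point of $X(\qq_\ell)$ is unramified.
\end{enumerate}
Then there is a $\qq$-regular $\Gamma$-extension of $\qq(t)$ with all inertia groups of order at most $2$ and with no universally ramified prime. Moreover, $\Gamma$ is the geometric monodromy group and is generated by the local monodromies in a).
\end{prop}
\begin{proof}
A general line meets the complement of $X$ transversally, at smooth points of divisors, and its geometric fundamental group surjects onto that of $X$. Choose a general $x_0\in X(\qq)$, and let $S$ be the set of primes ramified in $W_{x_0}$. By b), Krasner's lemma and weak approximation, the points $x_1\in X(\qq)$ with $W_{x_1}$ unramified at $S$ are Zariski dense. Choose a general one, and pull $W$ back along $t\mapsto x_0+t^{|\Gamma|}(x_1-x_0)$.

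The map $t\mapsto t^{|\Gamma|}$ is totally ramified over the non-branch point $0$, so the geometric monodromy group is unchanged. By Abhyankar's lemma there is no ramification at infinity. No prime ramifies at both $t=0$ and $t=1$. Hence the constant field of the resulting extension is unramified over $\qq$, and equals $\qq$. The last assertion follows because complex affine space is simply connected.
\end{proof}

\begin{lemma}\label{lem:ample}
Suppose that the fibre of $W$ at some point of $X(K)$ splits over $K(\zeta_m)$. Then b) holds for all $\ell\nmid m$.
\end{lemma}
\begin{proof}
This fibre is inflated from a $\operatorname{Gal}(\qq(\zeta_m)/\qq)$-module $W_0$. Thus the finite \'etale $X$-scheme $\operatorname{Isom}(W,W_0)$ has a $\qq_\ell((t))$-point. It then has a $\qq_\ell$-point, since $\qq_\ell$ is existentially closed in $\qq_\ell((t))$ \cite[Proposition 1.1]{Pop}.
\end{proof}

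\subsection*{Symplectic groups over $\ff_2$}
\begin{prop}\label{prop:sp2}
Theorem \ref{thm:main} holds for $Sp_{2\gamma}(2)$ for all $\gamma\ge3$.
\end{prop}
\begin{proof}
Write $\gamma=2k+3\varepsilon-2$ with $\varepsilon\in\{0,1\}$. The curves
$$a_0(z)w^3+a_1(z)w^2+a_2(z)w+a_3(z)=0,\qquad \deg a_i\le k+i\varepsilon,$$
form a very ample linear system on a Hirzebruch surface. Let $W$ be $H^1(-,\ff_2)$ of the smooth members. Modulo a connected group, these members form the open Maroni stratum in the stack of trigonal curves of genus $\gamma$. The fundamental group of this stack surjects onto the mapping class group \cite[Theorem 1]{BL}, so $\Gamma=Sp_{2\gamma}(2)$. A general singular member has one node, which gives a).

For $\ell=3$ it is enough to find a smooth member over $\ff_3$. Take $a_1=0$, $a_2=1$, and $a_0$ squarefree of degree $k$. This curve is smooth away from $z=\infty$. It is smooth there too if $a_3$ is chosen so that $z^{-3\varepsilon}a_3/a_0$ has a simple zero at $\infty$.

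For $\ell\neq3$ consider the curve $w^3=\prod_{i=1}^{\gamma+2}(z-c_it^{-3i})^{\epsilon_i}$ with $c_i\in\qq^\times$. The sequence of exponents is $1,(1,-1)^{k-1},-1$ if $\varepsilon=0$, and $1,(1,-1)^k,1,1$ if $\varepsilon=1$, where the powers denote repetition. Its proper partial sums $\beta_i$ are prime to $3$. So the stable reduction is a chain of elliptic curves $w^3=d_i^{\pm1}y(y-1)$, for $2\le i\le\gamma+1$, where $d_i=c_i^{\beta_i}\prod_{h>i}c_h^{\epsilon_h}$. Their points of order $2$ lie over $y=1/2$. Choosing the $c_i$ in descending order of $i$, we can make every $d_i^{\pm1}/4$ a cube. Now apply Lemma \ref{lem:ample} with $m=3$.
\end{proof}

\section{Curves with a prescribed local system}
\subsection{Setup}\label{sec:setup}
Fix $q$ and one of the five families in Theorem \ref{thm:main}. Let $\Lambda=\ff_{q^2}$ in the unitary case, and $\Lambda=\ff_q$ otherwise. Let $G_0$ be the member of the family whose natural $\Lambda$-module $U$ has dimension $u$. We take $u=5$ in the linear and unitary cases, $u=6$ in the symplectic case, and $u\in\{8,10\}$ in the orthogonal cases.

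In the orthogonal cases let $g\in G_0$ be a long root element, that is, an involution for which $(g-1)U$ is a totally singular plane. In the other cases let $g$ be a transvection. Put $\delta=\rk(g-1)$. As a $\langle g\rangle$-module,
\begin{equation}\label{eq:U}
U=U_0\oplus\bigl(U_1\otimes\Lambda[\langle g\rangle]\bigr),\qquad \dim U_1=\delta,
\end{equation}
with trivial action on $U_0$ and $U_1$. In the orthogonal cases this is a decomposition of bilinear spaces, in which $U_0$ and $U_1$ are alternating.

Let $h$ run over the identity and over representatives of the classes of involutions of $G_0$ other than that of $g$. Form the union of one fixed point and of a large multiple of $8$ copies of $\bigsqcup_h G_0/\langle h\rangle$. This embeds $G_0$ in $S_N$, with $N=2M+1$, so that:
\begin{enumerate}
\item[(P1)] the elements of $G_0$ of cycle type $2^M1$ are exactly the conjugates of $g$;
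\item[(P2)] for each element of $G_0$, the number of fixed points is $1$ modulo $8$, and the number of cycles of any other given length is divisible by $8$.
\end{enumerate}

For $(a,b)\in\af^{2M}$ consider the rational function
$$f(x)=x\prod_{i=1}^M\Bigl(\frac{x-a_i^2}{x-b_i^2}\Bigr)^2 .$$
Generically it has degree $N$, cycle type $2^M1$ over $0$ and $\infty$, and $2M$ further simple branch points, and its geometric monodromy group is $S_N$. A member with these properties is constructed in Proposition \ref{prop:split}. Let $\tilde C$ be the Galois closure of $f$, and let $\pi:C=\tilde C/G_0\to\pp^1$ be the induced map. Let $\cL$ be the middle extension on $C$ attached to $U$, and let $\gamma$ be the genus of $C$.

We call the singular points of $\cL$ \emph{marked}. By (P1) and (P2), they have local monodromy conjugate to $g$, and there are $\nu=|C_{S_N}(g)|/|C_{G_0}(g)|$ of them over each of $0$ and $\infty$. We take $N$ so large that $\nu>54u$.

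The function $f(y^2)$ is the square of a function of $y$ with simple rational zeros and poles. Hence all points of $\tilde C$ over $0$ and $\infty$ are rational over $\qq(a,b)$. Denote the marked points over $0$ by $P_0,\dots,P_{\nu-1}$. Multiplying $(a,b)$ by a scalar does not change $(C,\cL)$ or these points.

\subsection{Degenerations}
\begin{lemma}\label{lem:ss}
Along a general translate of any curve in $\af^{2M}$, the curve $C$ has a regular semistable model in which the marked points are disjoint sections and $\cL$ is lisse outside these sections. The number of components of a fibre is bounded in terms of $N$.
\end{lemma}
\begin{proof}
A general translate avoids any given subset of codimension $2$ and meets any given divisor transversally. So we may work at the generic point of a divisor, with local equation $\epsilon$. There are finitely many divisors to consider. It is enough to find a semistable model of $\tilde C$ with disjoint sections over $0$ and $\infty$, on whose complement $G_0$ acts freely.

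Where the $a_i^2,b_i^2$ are distinct and nonzero, the $2M$ remaining critical values determine $(a,b)$ up to finitely many choices. So in codimension one only two of them collide. Then $f$ has a triple point, or two simple critical points in one fibre. Locally $\tilde C$ is given by $x_1^2+x_1x_2+x_2^2=c$ or by $x_1^2-x_2^2=c$, with $c\to0$. It acquires nodes whose stabilizers move at most four letters.

Along $a_i^2=b_j^2$, the source of $f$ acquires a second component, attached at a node over a general point of the target. Then $\tilde C$ acquires nodes whose stabilizers are generated by transpositions.

On the remaining divisors one critical value tends to $0$ or $\infty$. The table gives its size, and the monodromy $\sigma$ of a loop around the two colliding branch points.
$$\begin{array}{c|c|c}
\text{divisor}&\text{critical value}&\text{cycle type of }\sigma\\\hline
a_i^2=a_j^2\ \text{ or }\ b_i^2=b_j^2&\epsilon^{\pm4}&4^1\,2^{M-2}\,1^1\\
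a_i=0&\epsilon^{6}&3^1\,2^{M-1}\\
b_i=0&\epsilon^{-2}&2^{M-1}\,1^3
\end{array}$$
Separate the two branch points by adding a component to the special fibre of the target. The cover is unramified along the old component. It is also unramified along the new one, because the exponent of $\epsilon$ is divisible by the order of $\sigma$. So the normalization is a semistable model of $\tilde C$, and the stabilizers of its nodes are conjugate to $\langle\sigma\rangle$.

By (P2), none of the stabilizers above contains a nontrivial element of $G_0$.
\end{proof}

\subsection{Split maps}
We now use rigid analytic geometry over $K$. Finitely many circles $|z|=r$ cut $\pp^1_K$ into closed \emph{regions}: an inner disc, some annuli, and an outer disc. For a double cover $Y$ of a region, let $\Lambda[Y]$ be the direct image of the constant sheaf.

\begin{defi}
A sheaf $V$ on $\pp^1_K$ is \emph{split} if there are circles, avoiding its singular points, with the following properties. On the inner disc $V$ is constant. On each other region it is a direct sum of constant sheaves and of sheaves $\Lambda[Y]$, where the branch points of each $Y$ lie in $(K^\times)^{21}\cup\{\infty\}$.
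\end{defi}

Here ``constant'' includes triviality of the Galois action.

\begin{prop}\label{prop:split}
There is an integer $k$ with the following property. Let $i\ge0$ and $0\le j<\nu$, and put $\cM=\pi^*\cO(k)\otimes\cO(iP_0)$. Then there are $(a,b)\in K^{2M}$, for which $f$ has the generic ramification type, and a map $\psi:C\to\pp^1_K$ such that:
\begin{enumerate}
\item[i)] $\psi^*\cO(1)\cong\cM$;
\item[ii)] the poles of $\psi$ are simple, and the marked points among them are $P_1,\dots,P_j$;
\item[iii)] $\psi_*\cL$ is split.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{First step: patching.} Label the $N$ letters so that $g=(1\,1')\cdots(M\,M')$, with fixed letter $0$. Choose circles that give $M$ annuli, the $h$-th of which contains two distinct $42$nd powers $c_h,c_h'$ in its interior. Let $v\in K$ be small.

Over the inner disc take the trivial $S_N$-cover. Over the $h$-th annulus take the cover induced from $y^2=(1-z/c_h)(1-z/c'_h)$, with group $\langle(0\,h)\rangle$. Over the outer disc take the cover induced from $y^2=1-vz$, with group $\langle g\rangle$. All of these split over the circles, so they patch to an algebraic cover $\tilde C_v$, as in \cite{Ha}.

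For $v\ne0$ this cover is geometrically connected, since $g$ and the $(0\,h)$ generate $S_N$. Its quotient of degree $N$ has genus $0$ and rational ramification points. On that quotient, for a suitable coordinate $x$,
$$\frac1{1-vz}=x\prod_{h=1}^M\Bigl(\frac{x-\alpha_h}{x-\beta_h}\Bigr)^2 .$$
The zero and the pole of $x$ lie on the sheet $0$ over the outer disc. Hence, for some constant $c$, we have $x\approx c/(1-vz)$ on that sheet and $x\approx c$ outside it. In particular $\alpha_h\approx\beta_h\approx c$. Comparing the two sides near $x=0$ gives $c\approx1$. So the $\alpha_h,\beta_h$ are squares, and the cover belongs to our family.

Put $C_v=\tilde C_v/G_0$, and regard $\pi$ as the function $z$. Over an annulus, $C_v$ is a union of copies of the double cover, and $\cL$ is constant. Over the outer disc it has two kinds of components. Some are copies of the double cover, with $\cL$ constant. The others are copies of the disc, each with marked points $P_h$ over $\infty$ and $P'_h$ over $1/v$. On these, $\cL$ has the form \eqref{eq:U}.

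As $v$ varies, the $C_v$ form a flat family. The curve $C_0$ has nodes over $\infty$, and $P_h=P'_h$ on it. Let $\Sigma\subset C_0$ be the reduced fibre over $\infty$. Choose $k$ so that $H^1(C_0,\pi^*\cO(k)\otimes I_\Sigma)=0$. This vanishing persists after adding multiples of $P_0$.

We shall repeatedly perturb a map by a sufficiently small amount. This does not change the preimages of the regions. Simple rational critical points remain rational, and critical values in $K^\times$ change by factors $\approx1$.

\emph{Second step: adding sheets.} Let $w=1/\psi$ be a function on $C_0$ that vanishes on $\Sigma$ and has a simple zero at $P_0$. Write $w=s_0/s_1$, with sections of a line bundle $\cM'$ that satisfies the vanishing above. Choose $\eta_1\in H^0(\cM')/s_1$ equal to $1$ at $P_0$ and to $0$ on the rest of $\Sigma$. Choose $\eta_2\in H^0(\cM'(P_0))/s_1$ such that $w\eta_2$ equals $1$ at $P_0$. For small $\mu,\mu'$ put
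$$w'=\frac{w-(\mu^2-\mu'^2)\eta_1}{1-\mu^2\eta_2}.$$
This function belongs to the bundle $\cM'(P_0)$. It vanishes on $\Sigma$ and has a simple zero at $P_0$.

Outside a small disc around $P_0$, the function $w'$ is a small perturbation of $w$. On that disc, where $\cL$ is constant, it has two new rational critical points, with values $\approx(\mu\pm\mu')^2$. We take $\mu+\mu'$ and $\mu-\mu'$ to be small $21$st powers with ratio $2^{21}$. The effect is to add one trivial sheet over each old region, and one new annulus over which two sheets form a double cover branched at two $42$nd powers. Over the new outer disc, the normalization of $C_0$ is again a trivial cover.

Apply the same operation $k-1$ times to the identity map of $\pp^1$, at the point $\infty$, and compose the result with $\pi$. Then apply it $i$ times on $C_0$. We get a function $w$ belonging to $\cM$. For some $c\in K^\times$, its derivative with respect to $1/z$ is $\approx c$ on every branch through a point of $\Sigma\setminus\{P_0\}$.

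\emph{Third step: smoothing.} Perturb $w$ so that it still vanishes at $P_1,\dots,P_j$, and equals a small nonzero $21$st power $\kappa$ at the other points of $\Sigma$. By the vanishing of $H^1$, it extends to $C_v$ for small $v$, still vanishing at $P_1,\dots,P_j$. Choose $v\neq0$ very small, with $cv$ a $21$st power.

Then $w(P'_h)\approx cv$ for $1\le h\le j$, and $w\approx\kappa$ at the marked points $P_h,P'_h$ for all other $h$. Near a former node, $C_v$ is given by $\xi\xi'=v^2/16$, with $1/z=\xi+\xi'+v/2$. The coefficients of $\xi$ and $\xi'$ in $w$ are both $\approx c$. So $w$ has two rational critical points there, with $\xi\approx\pm v/4$ and with values $\approx\kappa$. Thus $\psi=1/w$ satisfies i)--iii).
\end{proof}

\section{Pencils of plane quartics}
\subsection{The representation}
Consider pencils $F_1+zF_0$ of plane quartics in which $F_0$ is singular at a fixed rational point. A general such pencil is a Lefschetz pencil, with $27$ singular members, one of them at $z=\infty$. The groups $H^1(-,\ff_2)$ of its members form a middle extension $\cT$ of rank $6$ on $\pp^1$. Its local monodromies are transvections, and its monodromy group is $Sp_6(2)$ \cite{Harris}.

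Let $\psi$ satisfy i) and ii) of Proposition \ref{prop:split}, and put $d=\deg\psi$. Assume that the $26$ finite singular points of $\cT$ are not singular points of $V=\psi_*\cL$. Let $\cH$ be the middle extension of $\cL\otimes\psi^*\cT$, and let
$$W=H^1(C,\cH)$$
be its geometric cohomology. The cohomology groups of $\cH$ form local systems as the data vary. We show below that $H^0=H^2=0$.

At a marked point that is not a pole, the stalk of $\cH$ has codimension $6\delta$. At a point over a singular point of $\cT$ it has codimension $u$. The exceptions are $P_1,\dots,P_j$, where \eqref{eq:U} gives $u+4\delta$. Hence
\begin{equation}\label{eq:dim}
\dim W=27ud+12u(\gamma-1)+12\delta\nu-2\delta j .
\end{equation}
The cup product gives $W$ an invariant nondegenerate form, which is hermitian in the unitary case and bilinear in the symplectic and orthogonal cases.

\subsection{Two cyclotomic specializations}
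\begin{prop}\label{prop:cyc}
Let $(C,\psi)$ be as in Proposition \ref{prop:split}, and let $m\in\{3,7\}$. There is a pencil over $K$ for which $W$ splits over $K(\zeta_m)$ and $H^0(C,\cH)=H^2(C,\cH)=0$.
\end{prop}
\begin{proof}
Let $\Delta$ be the quartic
$$x^2y^2+x^2+y^2=2xy(x+y+1)\quad(m=3),\qquad\quad (y-x^2)^2=xy^3\quad(m=7).$$
It is a rational curve with $6/(m-1)$ rational cusps of type $y^2=x^m$. Near each cusp, the quartics close to $\Delta$ have equations
$$cy^2=\phi(x)=x^m+A_2x^{m-2}+\dots+A_m .$$

The six coefficients $A_i$, taken over all cusps, are independent local parameters on the space of quartics. Indeed, the Jacobian ideal of a cusp contains all functions that vanish to order $2m-2$ on the normalization. These orders add up to $12$, and $H^1(\pp^1,\cO(16-12))=0$.

Since $H^1(\Delta,\ff_2)=0$, the group $H^1(-,\ff_2)$ of a nearby smooth quartic is the direct sum of the $H^1$ of the Milnor fibres. Each summand is the sum-zero part of the permutation module on the roots of the corresponding $\phi$.

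\emph{First step: the pencil.} For $m=3$ take a line joining two cusps, and for $m=7$ take the cuspidal tangent. Move it slightly, so that it passes through two $K$-points of $\Delta$ with small local parameters $\xi_1,\xi_2$. For $m=3$ these lie near different cusps, and for $m=7$ we take $\xi_2=2\xi_1$. The other two intersection points have parameters $\approx-\xi_1$ and $\approx-\xi_2$, so they are rational. Let $F_1$ be a product of four such lines, meeting $\Delta$ in $16$ distinct $K$-points.

We can also arrange that, at each cusp, the derivative of $A_m$ in the direction $F_1$ is a nonzero $m$-th power. This derivative is a fixed nonzero multiple of the value of $F_1$ at the cusp. For $m=7$ it is enough to rescale $F_1$. For $m=3$, use lines near at least two sides of the triangle of cusps. The value of a line at a nearby cusp is $\approx$ a constant times $\xi_i^2$, so it can be chosen freely modulo cubes.

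For the pencil $F_1+z\Delta$ and large $|z|$, the roots of each $\phi$ are now $\approx$ a constant in $K$ times the $m$-th roots of $1/z$. So there $\cT$ is a sum of copies of the sum-zero part $T$ of the permutation sheaf of $\sqrt[m]z$. Multiply $F_1$ by a small $m$-th power, so that this range of $z$ contains all regions for $V$ other than the inner disc.

Choose $F_0$ very close to $\Delta$, so that all roots of its polynomials $\phi$ lie in $K$, one root is double, and the others are simple. These conditions are open among pairs $(F_0,F_1)$ with $F_0$ nodal, so we may take the pencil to be Lefschetz. A projective transformation moves the node to the fixed point. We then have:
\begin{enumerate}
\item[(1)] $\cT$ is a sum of copies of $T$ on an annulus that contains all circles and all finite singular points of $V$.
\item[(2)] $\cT$ has no cohomology on any region other than the inner disc. On the outer disc this holds because it has six singular points there, hence Euler characteristic $0$, and has no invariants.
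\item[(3)] The cohomology of $\cT$ on the inner disc is therefore $H^1(\pp^1,\cT)$. This is a trivial Galois module, being a subquotient of $H^2$ of the plane blown up in $16$ rational points.
\end{enumerate}

\emph{Second step: the cohomology.} We compute $H^*(C,\cH)$ as the cohomology of the middle extension of $V\otimes\cT$. On each circle, $V$ is an extension of constant sheaves, so $V\otimes\cT$ has no cohomology there by (1). By Mayer--Vietoris, the total cohomology is the direct sum of the contributions of the regions. By (3) the inner disc contributes a trivial module in degree $1$. By (2) the constant summands on the other regions contribute nothing.

For a summand $\Lambda[Y]$, let $\cH_Y$ be the middle extension of $\Lambda[Y]\otimes\cT$. The inclusion and the trace give an exact sequence
$$0\to\Lambda\otimes\cT\to\cH_Y\to\Lambda\otimes\cT\to\Lambda\otimes\mathcal R\to0,$$
with $\mathcal R$ supported at the branch points of $Y$. By (2), the cohomology of $\cH_Y$ is the direct sum of the stalks of $\Lambda\otimes\mathcal R$, placed in degree $1$.

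At a finite branch point $c$ the stalk of $\mathcal R$ is $\cT_c$. It splits over $K(\zeta_m)$ because $c$ is an $m$-th power. At $\infty$ the stalk is $\ker(\tau-1)/\operatorname{im}(\tau-1)$, where $\tau$ is the local monodromy of $\cT$. This is $H^1$ of the normalization of $F_0=0$, which is a trivial module by the choice of $F_0$.
\end{proof}

\subsection{Inertia groups}
\begin{prop}\label{prop:family}
Let $d$ be sufficiently large and $0\le j<\nu$. There is a family of data as above, parametrized by an open subset $X$ of an affine space over $\qq$, such that $W$ satisfies a) and b) of Proposition \ref{prop:crit}. In the orthogonal cases, $\rk(\sigma-1)$ is even for every local monodromy $\sigma$. For the general curve $C$ of the family, the general map $\psi$ and the general pencil occur.
\end{prop}
\begin{proof}
\emph{First part: the family.} Take $(a,b)$ and $\psi$ from Proposition \ref{prop:split}. Put $\lambda=1/t$. Multiply $(a,b)$ by a large power of $\lambda$, truncate, and add a general constant vector. This gives a map $\af^1_\lambda\to\af^{2M}$ that satisfies Lemma \ref{lem:ss}. At $\lambda=\infty$ it approximates $(a,b)$, up to a scalar, as closely as we wish. Sections of $\cM$ deform with $C$. So, by Krasner's lemma, the conclusion of Proposition \ref{prop:cyc} holds for the new curve over $K$ and for a nearby $\psi$.

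Let $D=P_1+\dots+P_j$. The fibres of the model have a bounded number of components. Hence, for large $d$, after twisting by vertical divisors we may assume that $\cM$ has large degree on every component. Then $\cM(-D)$ is very ample and has no $H^1$ on each fibre. Choose generators $\omega_h$ of the $\qq[\lambda]$-modules $\cM|_{P_h}$. The parameters of our family are $\lambda$, $F_0$, $F_1$, scalars $c_1,\dots,c_j$, and sections
$$s_0\in H^0(C_\lambda,\cM(-D)),\qquad s_1\in H^0(C_\lambda,\cM)\quad\text{with}\quad s_1(P_h)=c_h^2\omega_h\ \ (1\le h\le j).$$
They form an affine space, since projective $\qq[\lambda]$-modules are free. We put $\psi=s_1/s_0$.

Finally replace $\lambda$ by $\lambda^2+c$ for a general $c\in\qq$. Every element of the old field $K$ becomes a rational number times a square. After rescaling the $\omega_h$ by rational numbers, the two cyclotomic specializations are therefore points of $X$. Now b) follows from Lemma \ref{lem:ample}, since no prime divides both $3$ and $7$.

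\emph{Second part: the local monodromies.} We work over $\cc$. At the general point of a divisor, one of the following occurs.
\begin{enumerate}
\item[(1)] The curve $C$ acquires nodes, near which $\cH$ is lisse.
\item[(2)] The sections $s_0,s_1$ acquire a simple common zero at an unmarked point.
\item[(3)] Some $c_h$ vanishes.
\item[(4)] Singular points of $\cH$ collide in pairs, each pair containing at most one marked point.
\end{enumerate}
Case (1) accounts for the divisors on which $\lambda$ is constant. Case (4) arises when a simple critical value of $\psi$, or the value at a marked point, meets a singular point of $\cT$. It also arises when singular members of the pencil collide. Only two of them do so in codimension one, because a general plane section of the discriminant of quartics has only nodes and cusps.

In each case the monodromy is supported in a disjoint union $Z$ of annuli or discs in $C$. So $\sigma-1$ factors as
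$$W\to H^1(Z,\cH)\xrightarrow{\ \mathrm{var}\ }H^1_c(Z,\cH)\to W .$$
If the monodromy acts trivially on $H^1(Z,\cH)$, then $(\sigma-1)^2=0$, that is, $\sigma^2=1$.

In cases (1) and (2) the monodromy is a product of powers of Dehn twists in annuli on which $\cH$ is constant. In case (3) it is the square of a Dehn twist in an annulus around $P_h$, on which $\cH$ has monodromy $g\otimes1$. In all three cases it acts trivially on $H^1(Z,\cH)$.

In case (4), apply \eqref{eq:U} on each disc that contains a marked point. On every disc, $\cH$ then is a direct sum of sheaves $U'\otimes\cH'$ with $U'\in\{U,U_0,U_1\}$. Here $\cH'$ is either $\psi^*\cT$, or the direct image of its middle extension on the double cover branched at the marked point. On this double cover a singularity at the marked point disappears, since transvections have order $2$. So the cohomology of $\cH'$ is always that of an $\ff_2$-sheaf on a disc with at most two singular points, each with transvection monodromy. Its $H^1$ has dimension at most $1$ over $\ff_2$, and therefore has no nontrivial automorphism. This proves a).

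In the orthogonal cases, the form $\langle\mathrm{var}\,x,y\rangle$ on $H^1(Z,\cH)$ is a sum of tensor products of the alternating forms on $U$, $U_0$ or $U_1$ with symmetric forms. So it is alternating. Hence the form $\langle(\sigma-1)x,y\rangle$ on $W$ is alternating, and its rank is even.
\end{proof}

\section{The monodromy group}
In this section we work over $\cc$. Fix a general member of the family of Proposition \ref{prop:family}, and vary only $F_1$, replacing it by $F_1+sF_0$ with $s\in\af^1$. Let $\Gamma_0$ be the monodromy group of $W$ on this line, and let $n=\dim W$.

The finite local monodromies $h$ of $V=\psi_*\cL$ are involutions with $\rk(h-1)\le u$. Those at the images of marked points act as $g$ on one of the $d$ copies of $U$, and trivially on the others. So the monodromy group of $V$ contains $G_0^d$ and permutes the copies transitively. In particular $V$ is absolutely irreducible.

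\subsection{Convolution}
Regard middle extensions on $\af^1$ as perverse sheaves. Up to the substitution $z\mapsto-z$ in $V$, the local system $W$ on the $s$-line is the generic part of the middle convolution $V*\cT$. This is the image of $V*_!\cT\to V*_*\cT$, see \cite[Chapter 2]{Ka}. We use three topological properties, which hold over any coefficient field.
\begin{enumerate}
\item[(C1)] The three convolutions differ by constant sheaves, and $V*\cT$ has no constant subobject or quotient. For quotients this follows from $R\Gamma_c(V*_!\cT)=R\Gamma_c(V)\otimes R\Gamma_c(\cT)$, and for subobjects by duality.
\item[(C2)] The singular points of $V*\cT$ are the sums $a+b$ of finite singular points of $V$ and $\cT$. Moving the points $a$ and $b$, while keeping these sums distinct, moves $V*\cT$ by an isotopy.
\item[(C3)] Suppose some of the points $a$ lie in a small disc and some of the points $b$ lie in another, with all other sums far from the sum of the two discs. On this sum, $V*\cT$ has the same nonconstant composition factors as the convolution of the restrictions to the two discs. Indeed, the rest of the line contributes a constant complex.
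\end{enumerate}

\begin{prop}\label{prop:big}
Let $d$ be large. In the linear and unitary cases, $\Gamma_0$ contains $SL_n(q)$ and $SU_n(q)$ respectively. In the other cases it has one of $Sp_n(q)$, $\Omega_n^\pm(q)$ as a normal subgroup.
\end{prop}
\begin{proof}
Extend scalars to $\overline\ff_2$. Let $r_a$ be the dimension of the vanishing cycles of $V$ at $a$. Near $a$, the nonconstant composition factors of $V$ are $r_a$ skyscrapers. Near $b$, the sheaf $\cT$ has a single nonconstant factor, also a skyscraper.

\emph{First step: irreducibility.} Let $W'$ be a subobject of $V*\cT$, with vanishing cycles of dimension $r'_{ab}$ at $a+b$. Rescale so that all the points $a$ are close together. By (C3), near each $b$ the only nonconstant factor of $V*\cT$ is one copy of $V$. So $r'_{ab}=\epsilon_br_a$ with $\epsilon_b\in\{0,1\}$.

Now rescale so that all the points $b$ are close together. Near each $a$, all nonconstant factors are copies of $\cT$, so $r'_{ab}$ is independent of $b$. By (C2), the two descriptions apply to the same numbers. Thus $W'$ has either all or none of the vanishing cycles. By (C1), $V*\cT$ is simple. So $\Gamma_0$ is irreducible, and it is generated by involutions $h$ with $\rk(h-1)\le u$.

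\emph{Second step: a large section.} Choose $d'\in\{d-1,d\}$ prime to $3$. Move into a small disc $d'-1$ critical values of $\psi$ whose transpositions form a tree. Modulo constants, the restriction of $V$ to this disc is $U$ tensored with the direct image of $\ff_2$ under a general polynomial $p_1$ of degree $d'$. Likewise, two noncommuting transvections of $\cT$ give the direct image under a cubic polynomial $p_2$.

By (C3), the mod $2$ monodromy group of $p_1(x)+p_2(y)$ is a section of $\Gamma_0$. This is the mod $2$ monodromy group of the singularity $x^{d'}+y^3$. Its vanishing lattice is nondegenerate and contains $E_6$, so by \cite{Ja} the group is a full orthogonal group $O^\pm_{2d'-2}(2)$.

For large $d$, the simple group $\Omega^\pm_{2d'-2}(2)$ has order greater than $(n+2)!$, since $n=O(d)$. It also contains $2$-elements of order greater than $2u$. So it is a section neither of $S_{n+2}$ nor of a finite subgroup of $GL_u(\overline\ff_2)$.

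\emph{Third step: recognition.} If $\Gamma_0$ were imprimitive, some generator would move a block, so the blocks would have dimension at most $u$. This contradicts the second step.

Suppose $W=W_1\otimes W_2$ with $1<\dim W_1\le\dim W_2$. An element $h=h_1\otimes h_2$ with $h_1$ nonscalar has $\rk(h-1)\ge\dim W_2\ge\sqrt n$. Taking commutators with such elements shows that an element which permutes tensor factors nontrivially has $\rk(h-1)\ge\sqrt n/2$. So $\Gamma_0$ preserves no tensor decomposition.

We now apply \cite[Theorem 7.1]{GS}. It concerns finite irreducible, primitive, tensor-indecomposable linear groups of degree $n>10$ that contain a nonscalar element with an eigenspace of codimension at most $\max(2,\sqrt n/2)$. Such a group normalizes either a classical group on its natural module, or an alternating group of degree $n+1$ or $n+2$ on its deleted permutation module. The second step excludes the alternating groups. Let $\Omega$ be the classical normal subgroup of $\Gamma_0$.

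Let $\theta$ be a power of Frobenius, possibly composed with duality. If $W^\theta\cong W$ as $\Omega$-modules, then the same holds for $\Gamma_0$ up to a character. This character is trivial, since $\Gamma_0$ is generated by involutions. The first step then gives $V^\theta\cong V$, and hence $U^\theta\cong U$. Conversely, $U^\theta\cong U$ implies $W^\theta\cong W$. The set of these $\theta$ determines the field of $\Omega$, and whether $\Omega$ is linear, unitary or self-dual. So these agree with the data of $G_0$.
\end{proof}

\subsection{Quadratic forms}
It remains to separate the three self-dual families. We first recall the Seifert form.

Let $(h_1,\dots,h_r)$ be a tuple of isometries of a symplectic space $(A,B)$, with no common nonzero fixed vector. Put $\Phi=\bigoplus_i\Phi_i$, where $\Phi_i=(h_i-1)A$. Define a nondegenerate bilinear form $S$ on $\Phi$ as follows. On $\Phi_i\times\Phi_i$ put $S((h_i-1)x,y)=B(x,y)$. On $\Phi_i\times\Phi_k$ let $S=B$ if $i<k$, and $S=0$ if $i>k$.

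Then $S+S^t$ is the pullback of $B$ under the sum map $\Phi\to A$. We call the kernel of this map the \emph{radical}. Define $\sigma$ by $S(x,y)=S(y,\sigma x)$. It preserves $S$, its fixed space is the radical, and it induces on $A$ the product of the tuple or its inverse.

An invariant quadratic form $Q$ with polar form $B$ satisfies $Q((h_i-1)x)=B(h_ix,x)$, and these identities in turn imply invariance. So such a form exists if and only if $S(x,x)$ vanishes on the radical, and then $Q$ is induced by $S(x,x)$.

For the monodromy tuple of a self-dual sheaf on $\af^1$, the space $\Phi$ is the cohomology of $\cc$ relative to a distant half-plane. Verdier duality pairs it with the corresponding group for the opposite half-plane, and $S$ is this pairing composed with a half turn. The K\"unneth isomorphism for convolution (cf.\ \cite[Section 4.2]{KS}) respects both the pairing and the rotation. This gives the Thom--Sebastiani formula
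\begin{equation}\label{eq:TS}
(\Phi(W),S)\cong(\Phi(V),S)\otimes(\Phi(\cT),S),
\end{equation}
which for isolated singularities is due to Sakamoto \cite{Sa}.

\begin{prop}\label{prop:quad}
In the symplectic case, $\Gamma_0$ preserves no nondegenerate quadratic form. In the orthogonal cases it preserves one, and for odd $d$ this form has the same type as $U$.
\end{prop}
\begin{proof}
In the symplectic case, neither $V$ nor $\cT$ has an invariant quadratic form. So there are radical vectors $x\in\Phi(V)$ and $y\in\Phi(\cT)$ with $S(x,x)S(y,y)\ne0$. The vector $x\otimes y$ is fixed by $\sigma\otimes\sigma$, so it lies in the radical of $\Phi(W)$. This proves the first assertion.

For the orthogonal cases we decompose $\Phi(\cT)$. Suppose that some consecutive entries of a tuple have a product $h$ with no nonzero fixed vector. Their Seifert space is the orthogonal sum of its radical and of the image of its $\sigma-1$. The radical is orthogonal to the other $\Phi_i$, and the second summand is the Seifert space of the one-term tuple $(h)$.

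Since the family of pencils is connected, we may take $F_0$ close to the tricuspidal quartic. Then $21$ singular points lie in an inner disc. The product of their monodromies is $\zeta\oplus\zeta\oplus\zeta$, with $\zeta\in SL_2(2)$ of order $3$. Outside this disc, $\cT$ is a direct sum of three sheaves of rank $2$, each with two singular points. One of these six points is $\infty$. Hence
$$\Phi(\cT)=H\perp\Phi(\zeta,\zeta^{-1})\perp\Phi(\zeta,\zeta^{-1})\perp\Phi(\tau',\tau,\tau),$$
where $\tau,\tau'$ are transvections with $\tau'\tau=\zeta$, and $H$ is a symmetric space of dimension $15$. By \eqref{eq:TS}, we get a corresponding orthogonal decomposition of $W$.

The space $V$ carries the quadratic form $Q$ of $U^{\perp d}$. We also write $Q(x)=S(x,x)$ on $\Phi(V)$.

\emph{The summand $H$.} As $\dim H$ is odd, $H$ has an orthonormal basis. So this summand contributes the quadratic space $V^{\perp15}=U^{\perp 15d}$.

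\emph{The summands $\Phi(\zeta,\zeta^{-1})$.} Here $\zeta$ acts as an isometry with $1+\zeta+\zeta^2=0$. On the radical the function $S(x,x)$ is additive and $\zeta$-invariant, so it vanishes. The two summands contribute isometric quadratic spaces, whose sum has plus type.

\emph{The summand $\Phi(\tau',\tau,\tau)$.} Its tensor product with $\Phi(V)$ is $\Phi(V)^3$, with the quadratic form
$$Q'(x,y,z)=Q(x)+Q(y)+Q(z)+S(x,y+z).$$
Put $E=\sigma-1$ on $\Phi(V)$. The monodromy of $V$ at infinity is a sum of copies of $g$ and of the identity. Hence $E^2$ maps into the radical, $E^3=0$, and $Q(Ey)=0$ for all $y$.

The radical of the polar form of $Q'$ is defined by $Ex=y+z$ and $\sigma x=Ey=Ez$. It therefore consists of the vectors $(\sigma^{-1}Ey,\,y,\,y+E^2y)$. For such a vector we have $Q(x)=0$, $Q(y)=Q(z)$, and $S(x,Ex)=B(x,x)=0$. So $Q'$ vanishes on the radical.

The subspace $z=0$ is a complement to the radical. It equals $\Phi(V)\otimes\Phi(\zeta)$, and so has an isometry $\zeta$ with $1+\zeta+\zeta^2=0$. For a nonsingular vector $x$, the plane $\langle x,\zeta x\rangle$ is isometric to $X^2+XY+Y^2$. So this subspace is an orthogonal sum of $\dim\Phi(V)$ isometric planes. Since $u$ and $\delta$ are even, so is $\dim\Phi(V)$, and the sum has plus type.

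Thus $W$ has an invariant quadratic form, whose type is that of $U^{\perp15d}$.
\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups $Sp_n(2)$ are treated in Proposition \ref{prop:sp2}. Now fix a family, and let $n$ be large. In the orthogonal cases choose $u\in\{8,10\}$ with $u\equiv n\pmod 4$.

Restrict $d$ to be odd in the orthogonal cases, and to satisfy $d\equiv n\pmod2$ in the other cases. Take the least such $d$ for which
$$27ud+12u(\gamma-1)+12\delta\nu\ \ge\ n .$$
The difference of the two sides is divisible by $2\delta$ and is less than $54u<\nu$. So by \eqref{eq:dim}, there is $0\le j<\nu$ with $\dim W=n$.

By Propositions \ref{prop:family} and \ref{prop:crit}, the monodromy group $\Gamma$ of $W$ has a realization of the required kind, and it is generated by its local monodromies. It remains to show that $\Gamma=G$.

By Propositions \ref{prop:big} and \ref{prop:quad}, we have $G\le\Gamma_0\le\Gamma$. The group $\Gamma$ preserves the hermitian or bilinear form on $W$, when there is one. Involutions in characteristic $2$ have determinant $1$. This settles the linear, unitary and symplectic cases.

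In the orthogonal cases, note that $\Gamma_0$ is the monodromy group of the general fibre of a linear projection, so it is normal in $\Gamma$. As $\Gamma_0$ is irreducible, it preserves only one quadratic form with the given polar form. Hence $\Gamma$ preserves this form too. Each local monodromy $\sigma$ has $\rk(\sigma-1)$ even, so it lies in $\Omega^\pm_n(q)$. Thus $\Gamma=G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The conclusion of Theorem \ref{thm:main} passes to quotients. By \cite[Theorem 4.3]{KNS}, a regular $G$-extension of $\qq(t)$ with no universally ramified prime has infinitely many tame specializations with group $G$ that are unramified at $S$, and in which every ramification index divides a geometric one. This gives the first assertion.

Let $L/\qq$ be such a specialization, and let $F$ be an imaginary quadratic field ramified at all primes that ramify in $L$. Since $G$ is perfect, $LF/F$ has group $G$. By Abhyankar's lemma it is unramified at all places.
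\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} M.~Bolognesi, M.~L\"onne, \emph{Mapping class groups of trigonal loci}, Selecta Math. 22 (2016); arXiv:1403.7399.
\bibitem{DR} M.~Dettweiler, S.~Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000).
\bibitem{GS} R.~Guralnick, J.~Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra 268 (2003).
\bibitem{Ha} D.~Harbater, \emph{Galois coverings of the arithmetic line}, in: Lecture Notes in Math. 1240, Springer, 1987.
\bibitem{Harris} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979).
\bibitem{Ja} W.~A.~M.~Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983).
\bibitem{Ka} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.
\bibitem{K1} J.~K\"onig, \emph{On unramified solvable extensions of small number fields}, arXiv:2010.14790.
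\bibitem{K2} J.~K\"onig, \emph{Quadratic number fields with unramified $SL_2(5)$-extensions}, arXiv:2211.01555.
\bibitem{K3} J.~K\"onig, \emph{Unramified extensions of quadratic number fields with Galois group $2.A_n$}, arXiv:2505.10100.
\bibitem{KNS} J.~K\"onig, D.~Neftin, J.~Sonn, \emph{Unramified extensions over low degree number fields}, arXiv:1901.03985.
\bibitem{KRS} J.~K\"onig, D.~Rabayev, J.~Sonn, \emph{Galois realizations with inertia groups of order two}, arXiv:1701.01969.
\bibitem{KS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem{Ne} S.~Nesterov, \emph{Simple Lie groups of type $A_n$ as Galois groups over $\qq$}, arXiv:2604.27402.
\bibitem{Pop} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996).
\bibitem{Sa} K.~Sakamoto, \emph{The Seifert matrices of Milnor fiberings defined by holomorphic functions}, J. Math. Soc. Japan 26 (1974).
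\bibitem{Vo} H.~V\"olklein, \emph{$GL_n(q)$ as Galois group over the rationals}, Math. Ann. 293 (1992).
\bibitem{Wood} M.~M.~Wood, \emph{Nonabelian Cohen--Lenstra moments}, Duke Math. J. 168 (2019).
\end{thebibliography}
\end{document}
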